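\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\0}{\mathbf 0}
\newcommand{\un}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fl}{fl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ejems}[thm]{Examples}
\numberwithin{equation}{thm}

\begin{document}

\title{Proper finite spaces and $k$-simplicial $r$-simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that, for $k,r\geq 2\cdot 10^5$, every $k$-simplicial and $r$-simple polytope of dimension at most $k+r+2$ is a simplex.
\end{abstract}

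\maketitle

\section*{Introduction}

A notion of properness for finite posets was introduced by Sancho de Salas in \cite{S}: a finite space is proper when its global dualizing complex restricts, around each closed point, to the local one. Here we study a space of intervals of a face lattice, which is proper in this sense, in order to answer an existence question about convex polytopes.

A $d$-dimensional polytope is \emph{$k$-simplicial} if its $k$-dimensional faces are simplices, and it is \emph{$r$-simple} if its polar is $r$-simplicial. It is classical that a polytope with both properties is a simplex as soon as $d<k+r$ (see \cite{Gr}). The borderline case $d=k+r$ interpolates between simplicial polytopes ($r=1$) and simple polytopes ($k=1$), and it leads to the following problem (see \cite[Problem 19.5.23]{Ka2} and the introduction of \cite{NZ}).

\smallskip
\noindent{\bf\ \ Question.} Given $k,r\geq 2$, is there a $k$-simplicial and $r$-simple polytope of dimension $k+r$ other than the simplex?
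\smallskip

As Novik and Zheng point out in \cite{NZ}, conjectures going back to Gr\"unbaum's book \cite[Exercise 9.7.7(iii)]{Gr} suggest that there should be many. Earlier work has provided constructions. Infinite families were found by Eppstein, Kuperberg and Ziegler \cite{EKZ} for $k=r=2$, and by Paffenholz and Ziegler \cite{PZ} for $r=2$ and every $k$. The half-cubes and their polars cover the case $\min(k,r)=3$. Novik and Zheng \cite{NZ} obtained further infinite families in dimensions up to $8$, including the case $k=r=4$, and they ask whether infinite families always exist \cite[Question 1.1(2)]{NZ}. To our knowledge, no pair $(k,r)$ had been excluded.

We show that the answer is negative whenever both $k$ and $r$ are large, even if two more dimensions are allowed (Theorem \ref{main}):

\smallskip
\noindent{\bf\ \ Theorem.} {\it Let $k,r\geq 2\cdot 10^5$, and let $P$ be a $k$-simplicial and $r$-simple polytope which is not a simplex. Then
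\[ \dim P\geq k+r+3.\]}

Convexity plays no role. The theorem holds for every lattice which is dualizable as a finite space, that is, for every Gorenstein$^*$ lattice over $\ZZ$.

Let us describe the proof. One reduces to a lattice $L$ of rank $2n+1$ such that the intervals $[\0,p]$ with $\rk p\leq n$ and the intervals $[q,\un]$ with $\rk q>n$ are Boolean. An interval $[p,q]$ with $\rk p\leq n<\rk q$ is called \emph{central}. We measure, by counting flags, how far a central interval of rank $m+1$ is on average from being Boolean. We prove two estimates for this average defect.

(1) The central intervals, ordered by inclusion, form a proper space whose dual space is a simplicial complex. Hence the numbers of central intervals determine the moments of a symmetric probability law. This forces the defect to grow \emph{quadratically} in $m$, up to an explicit error, as long as $m^2$ is small compared with $n$.

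(2) As in the criterion for properness, the boundary of an interval becomes acyclic when a closed point is removed. We deduce that passing from a Boolean central interval to a non-Boolean one produces a non-triangular polygon with probability at least $1/4$. This forces the defect to grow at most \emph{linearly} in $m$.

For large $n$, the two estimates are compatible only if $L$ is Boolean.

Some ingredients have antecedents elsewhere. The space of central intervals is, up to reversing the order, a Bier poset in the sense of Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ}, who determined the topology of such posets. The use of a nonnegative symmetric $h$-vector to bound the average size of faces is due to Nikulin \cite{Ni}. It was developed by Khovanskii \cite{Kh}, by Kalai \cite{Ka1} and recently in \cite{DFGLZ}, where it is combined with a count of triangles in simple polytopes.

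The paper is organized as follows. Section \ref{prelim} collects the results of \cite{S} that we need and some elementary facts on lattices. Section \ref{central} studies the space of central intervals and proves the first estimate (Proposition \ref{quadratic}). Section \ref{nonexistence} proves the second one (Proposition \ref{linear}) and then the theorem. Section \ref{examples} contains examples and an inequality that is valid in low dimensions too.

We have not tried to optimize the constant. Our argument does not decide the remaining pairs with $4\leq\min(k,r)<2\cdot 10^5$; in particular, it leaves open the existence of $5$-simplicial $5$-simple $10$-polytopes other than the simplex. It also says nothing about dimensions greater than $k+r+2$.

\section{Preliminaries and notations}\label{prelim}

\noindent{\S\bf\ Finite spaces.} We follow the conventions of \cite{S}. A finite space $X$ is a finite poset, with the upper sets as open subsets, and $X^\op$ is the same set with the opposite order. For $p\in X$ we write
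\[ U_p=\{x\geq p\},\qquad C_p=\{x\leq p\},\qquad U_p^*=U_p-\{p\},\qquad \partial C_p=C_p-\{p\}.\]
The closed points are the minimal elements. The dimension of $X$ is the greatest length of a chain, and $X$ is \emph{pure} if all maximal chains have that length. The integral cohomology of $X$ is that of its order complex. We say that $X$ is \emph{cohomologically trivial} if its reduced cohomology vanishes, and that it is a \emph{cohomological sphere} if its reduced cohomology is $\ZZ$, placed in degree $\dim X$. The empty space is a cohomological sphere of dimension $-1$.

\medskip
\noindent{\S\bf\ Proper spaces.} Let $D_X$ be the complex of sheaves that dualizes the cohomology of $X$, and let $D_{U_x}^x$ be the one that dualizes local cohomology at $x$. The space $X$ is \emph{proper} if the natural morphism $(D_X)_{\vert U_x}\to D_{U_x}^x$ is an isomorphism for every closed point $x$. It is \emph{dualizable} if it has a canonical complex, and \emph{locally dualizable} if every $U_p$ is dualizable. These notions will be used through the following statement.

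\begin{thm}[{\cite[Thms. 1.15, 3.3, 3.17, 3.23 and Cor. 3.16]{S}}]\label{recall} Let $X$ be a finite space.
\begin{enumerate}
\item $X$ is locally dualizable if and only if, for all $p<q$, the interval $[p,q]$ is pure and the interval $(p,q)$ is a cohomological sphere.
\item $X$ is proper if and only if $\partial C_p-\{x\}$ is cohomologically trivial whenever $x$ is a closed point and $p>x$.
\item If $X$ is locally dualizable, then every $U_p^*$ is proper.
\item If $X$ is locally dualizable, then $X$ is proper if and only if every $\partial C_p$ is a pure cohomological sphere. This holds if and only if $X^\op$ is Cohen--Macaulay with canonical sheaf locally isomorphic to $\ZZ$.
\end{enumerate}
\end{thm}

A simplicial complex $K$ will be regarded as the poset of its faces, the empty face included. Its closed intervals are Boolean, so $K$ and $K^\op$ are locally dualizable.

\begin{prop}\label{index} Let $K$ be a simplicial complex whose maximal faces have $D$ vertices, and let $F_j$ be the number of faces with $D-j$ vertices. If $K^\op$ is proper, there is a random variable $W$ with values in $\{0,\dots,D\}$, having the same law as $D-W$, such that
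\[ \EE\binom Wj=\frac{F_j}{F_0}\quad\text{for all }j\geq 0.\]
\end{prop}

\begin{proof} By Theorem \ref{recall}(4), the link of every face of $K$ is a cohomological sphere. By the theorems of Reisner and Stanley \cite[Chapter II]{St}, the $h$-vector of such a complex satisfies $h_i\geq 0$ and $h_i=h_{D-i}$. Since $F_j=\sum_i h_i\binom{D-i}j$, it suffices to let $W$ take the value $D-i$ with probability $h_i/F_0$.
\end{proof}

\noindent{\S\bf\ Dualizable lattices.} A finite lattice $L$ has a minimum $\0$ and a maximum $\un$. By Theorem \ref{recall}(1), it is dualizable if and only if it is graded and its open intervals are cohomological spheres. This property passes to $L^\op$ and to the closed intervals of $L$. Every interval of rank $2$ has exactly two interior points. The face lattice of a $d$-polytope is a dualizable lattice of rank $d+1$, and it is Boolean if and only if the polytope is a simplex.

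A \emph{flag} is a maximal chain, and $\fl(L)$ denotes the number of flags of $L$.

\begin{lem}\label{atoms} A dualizable lattice of rank $N$ has at least $N$ atoms and at least $N!$ flags. If it has exactly $N$ atoms, it is Boolean.
\end{lem}

\begin{proof} An element of rank at least $2$ covers two distinct elements, and it is their join. By induction, every element is the join of the atoms below it. Thus the set of these atoms increases strictly along a flag, and there are at least $N$ atoms. Applying induction to the intervals above the atoms, we get $\fl(L)\geq N!$. If there are exactly $N$ atoms, distinct flags define distinct orderings of them. All $N!$ orderings then occur, so every set of atoms is the set of atoms below some element.
\end{proof}

\begin{defn} The \emph{defect} of a dualizable lattice $L$ of rank $N$ is
\[\theta(L)=1-\frac{N!}{\fl(L)}.\]
Thus $0\leq\theta(L)<1$, and $\theta(L)=0$ if $L$ is Boolean.
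\end{defn}

An interval of rank $3$ is called a \emph{polygon}, and a Boolean polygon is called a \emph{triangle}. A polygon with $g$ atoms has $2g$ flags, so its defect is $1-3/g$. In particular, a polygon which is not a triangle has defect at least $1/4$.

\begin{defn} A dualizable lattice $L$ is \emph{$k$-simplicial} if $[\0,p]$ is Boolean whenever $\rk p\leq k+1$, and it is \emph{$r$-simple} if $L^\op$ is $r$-simplicial.

Given $a,b\geq 0$, we say that $L$ is \emph{$(a,b)$-split} if it has rank $a+b+1$, the interval $[\0,p]$ is Boolean whenever $\rk p\leq a$, and the interval $[q,\un]$ is Boolean whenever $\rk q\geq a+1$. A \emph{central interval of type $(s,t)$}, where $s,t\geq 0$, is then an interval $[p,q]$ with $\rk p=a-s$ and $\rk q=a+1+t$.
\end{defn}

\begin{rem}\label{position} Let $L$ be $(a,b)$-split. Then $L^\op$ is $(b,a)$-split, and every central interval of type $(s,t)$ is $(s,t)$-split. If a polygon $[p,q]$ of $L$ is not a triangle, then $\rk q>a$ and $\rk p\leq a$, so
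\[ a-2\leq \rk p\leq a.\]
\end{rem}

\section{The space of central intervals}\label{central}

Let $L$ be an $(a,b)$-split lattice. We consider the closed subset
\[ K(L)=\{(p,q)\in L\times L^\op : p\leq q,\ \rk p\leq a<\rk q\}\]
of $L\times L^\op$. Its dual space $K(L)^\op$ is the set of central intervals, ordered by inclusion. The following theorem can also be deduced from \cite{BPSZ}; we give a direct proof.

\begin{thm}\label{proper} $K(L)$ is a simplicial complex whose maximal faces have $a+b$ vertices, and $K(L)^\op$ is proper. A central interval of type $(s,t)$ is a face with $a+b-s-t$ vertices.
\end{thm}

\begin{proof} The closure of $(p,q)$ is $[\0,p]\times[q,\un]^\op$. If $[p,q]$ has type $(s,t)$, this is a Boolean lattice of rank $a+b-s-t$. Moreover, $(p,q)$ is determined by the atoms below $p$ and the coatoms above $q$. Hence $K(L)$ is a simplicial complex. Its maximal faces are the intervals of type $(0,0)$.

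By Theorem \ref{recall}(4), it remains to see that the pure space $U_{(p,q)}^*\subset K(L)$ is a cohomological sphere. Since $U_{(p,q)}=K([p,q])$, we may assume that $(p,q)=(\0,\un)$. Put $K^*=K(L)-\{(\0,\un)\}$. It has dimension $a+b-1$, as does the open interval $\overline L=L-\{\0,\un\}$.

Let $\beta\overline L$ be the poset of non-empty chains of $\overline L$. Define a monotone map $f\colon\beta\overline L\to K^*$ by $f(c)=(p,q)$, where $p$ is the greatest element of $c\cup\{\0\}$ of rank at most $a$, and $q$ is the least element of $c\cup\{\un\}$ of rank greater than $a$. For any $(p,q)\in K^*$, the preimage of its closure is the poset of non-empty chains of $(\0,p]\cup[q,\un)$. The latter poset contains $p$ or $q$, which is comparable with all its elements, so its order complex is a cone. By Quillen's fibre lemma \cite[Prop. 1.6]{Qu}, $f$ induces a homotopy equivalence of order complexes. Thus $K^*$ has the cohomology of $\overline L$, which is a cohomological sphere.
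\end{proof}

For the rest of this section, $L$ is $(n,n)$-split, with $n\geq 2$. We write $(n)_s=n(n-1)\cdots(n-s+1)$, and $S(m,j)$ denotes the number of partitions of a set with $m$ elements into $j$ blocks.

\begin{defn}\label{averages} Let $x_0<x_1<\dots<x_{2n+1}$ be a uniformly random flag of $L$. For $0\leq s,t\leq n$, put $I_{s,t}=[x_{n-s},x_{n+1+t}]$ and
\[ \theta_{s,t}=\EE\,\theta(I_{s,t}),\qquad \nu_{s,t}=\Pr(I_{s,t}\text{ is not Boolean}),\qquad \Theta=\theta_{2,0}+\theta_{1,1}+\theta_{0,2}.\]
For $m\leq n$, put
\begin{equation}\label{delta}
\delta_m=\frac1{n^m}\sum_{j=0}^m\frac{S(m,j)}{j+1}\sum_{s+t=j}(n)_s(n)_t\,\theta_{s,t}.
\end{equation}
\end{defn}

One has $0\leq\theta_{s,t}\leq\nu_{s,t}$, and both numbers vanish if $s+t\leq 1$. If $s+t=2$, then $I_{s,t}$ is a polygon, so $\nu_{s,t}\leq 4\theta_{s,t}$. Furthermore, $\delta_m\geq 0$ and
\begin{equation}\label{delta2}
3\delta_2=\theta_{1,1}+\Bigl(1-\frac1n\Bigr)(\theta_{2,0}+\theta_{0,2})\geq\Bigl(1-\frac1n\Bigr)\Theta.
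\end{equation}

\begin{prop}\label{moments} There are bounded real random variables $Z$ and $Z_0$, both symmetric about $0$, such that:
\begin{enumerate}
\item $\delta_m=\EE(1+Z_0)^m-\EE(1+Z)^m$ for every $m\leq n$.
\item $\EE Z_0^2=\dfrac1{3n}$, and $\EE Z_0^{2i}\leq\dfrac{(2i)!}{i!\,(4n)^i}$ for every $i\geq 1$.
\end{enumerate}
\end{prop}

\begin{proof} Let $N_{s,t}$ be the number of central intervals of type $(s,t)$. The number of flags of $L$ through the endpoints of one such interval $I$ is $(n-s)!\,(n-t)!\,\fl(I)$. In particular, $\fl(L)=(n!)^2N_{0,0}$. Therefore
\[ \frac{1-\theta_{s,t}}{(s+t+1)!}=\EE\,\frac1{\fl(I_{s,t})}=\frac{(n-s)!\,(n-t)!\,N_{s,t}}{\fl(L)}=\frac{N_{s,t}}{(n)_s(n)_t\,N_{0,0}}.\]
By Theorem \ref{proper}, we may apply Proposition \ref{index} to $K(L)$, with $D=2n$ and $F_j=\sum_{s+t=j}N_{s,t}$. We obtain a random variable $W$, symmetric about $n$, with
\[ \EE\,(W)_j=\frac1{j+1}\sum_{s+t=j}(n)_s(n)_t(1-\theta_{s,t})\quad\text{for } j\leq n.\]

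Now let $u$ be uniform in $[0,1]$. Given $u$, let $\chi_1,\dots,\chi_n,\chi'_1,\dots,\chi'_n$ be independent Bernoulli variables with mean $u$, and put $W_0=\sum_l\chi_l+\sum_l(1-\chi'_l)$. Then
\[ \EE\,(W_0)_j=\sum_{s+t=j}\binom js(n)_s(n)_t\int_0^1u^s(1-u)^t\,du=\frac1{j+1}\sum_{s+t=j}(n)_s(n)_t.\]
The variables
\[ Z=\frac Wn-1,\qquad Z_0=\frac{W_0}n-1=\frac1n\sum_{l=1}^n(\chi_l-\chi_l')\]
are symmetric, and (1) follows from the identity $w^m=\sum_jS(m,j)(w)_j$.

Given $u$, the variables $\chi_l-\chi_l'$ are independent. Their odd moments vanish, and their even moments of positive order equal $2u(1-u)$. This gives $\EE Z_0^2=1/(3n)$. Since $2u(1-u)\leq 1/2$, these moments are bounded by those of a centred Gaussian variable of variance $1/2$. Expanding $Z_0^{2i}$, we see that its expectation is at most the corresponding moment of a centred Gaussian variable of variance $1/(2n)$. This is the bound in (2).
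\end{proof}

We can now prove the quadratic growth of the defects.

\begin{prop}\label{quadratic} For $4\leq m\leq n/2$, one has
\[ 3\delta_2-\frac{4\delta_m}{\binom m2}\leq\varepsilon,\qquad\text{where}\quad \varepsilon=\frac1{\binom{2m}2}\sum_{i\geq 3}\frac1{i!}\Bigl(\frac{m^2}n\Bigr)^i.\]
\end{prop}

\begin{proof} Put $\Delta_i=\EE Z_0^{2i}-\EE Z^{2i}$. By Proposition \ref{moments}(1) and symmetry, $\delta_l=\sum_{i\geq 1}\binom l{2i}\Delta_i$ for $l\leq n$; in particular, $\delta_2=\Delta_1$. Put
\[ \lambda=\frac{\binom{2m}4}{\binom m4},\qquad c_i=\binom{2m}{2i}-\lambda\binom m{2i},\qquad \Lambda=\lambda\,\frac{\binom m2}{\binom{2m}2}=\frac{(2m-2)(2m-3)}{(m-2)(m-3)}\geq 4.\]
Then $c_1=(1-\Lambda)\binom{2m}2$ and $c_2=0$. Since $\binom ml/\binom{2m}l$ is non-increasing for $0\leq l\leq 2m$, we have $0\leq c_i\leq(2m)^{2i}/(2i)!$ for $i\geq 3$. Moreover, $\Delta_i\leq\EE Z_0^{2i}$, because $Z^{2i}\geq 0$. Proposition \ref{moments}(2) now yields
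\[ \delta_{2m}-\lambda\delta_m=\sum_{i\geq 1}c_i\Delta_i\leq\binom{2m}2\bigl((1-\Lambda)\delta_2+\varepsilon\bigr).\]
We drop the nonnegative term $\delta_{2m}$ and divide by $\Lambda\binom{2m}2$. This gives
\[ \delta_2-\frac{\delta_m}{\binom m2}\leq\frac{\delta_2+\varepsilon}\Lambda\leq\frac{\delta_2+\varepsilon}4,\]
which is the assertion.
\end{proof}

\section{Boolean facets and the non-existence theorem}\label{nonexistence}

Let $Q$ be a dualizable lattice of rank $N+1$ which is not Boolean, and let $\Sigma$ be a coatom such that $[\0,\Sigma]$ is Boolean. We identify $\Sigma$ with the set of the $N$ atoms below it, and the elements of $[\0,\Sigma]$ with the subsets of $\Sigma$. For $c\in\Sigma$, let $H_c$ be the coatom of $Q$, different from $\Sigma$, that covers $\Sigma-\{c\}$. We define
\[ \sigma^+=\bigwedge_{c\in\Sigma-\sigma}H_c\quad\text{for }\sigma\subseteq\Sigma,\qquad\qquad \U=\{\sigma\subseteq\Sigma:\sigma^+\not\leq\Sigma\}.\]
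Note that $\Sigma^+=\un$ and $(\sigma\cap\tau)^+=\sigma^+\wedge\tau^+$. The set $\U$ is open in $[\0,\Sigma]$, and it contains all subsets with at least $N-1$ elements.

\begin{prop}\label{facet} With these notations:
\begin{enumerate}
\item If $\sigma\in\U$, then $\sigma^+$ covers $\sigma$. Otherwise, $\sigma^+=\sigma$.
\item The empty set does not belong to $\U$.
\item Let $\sigma\notin\U$, and let $c\neq c'$ be such that $\sigma\cup\{c\}$ and $\sigma\cup\{c'\}$ belong to $\U$. Then $[\sigma,(\sigma\cup\{c,c'\})^+]$ is a polygon which is not a triangle.
\end{enumerate}
\end{prop}

\begin{proof} (1) Since $H_c\wedge\Sigma=\Sigma-\{c\}$, we have $\sigma^+\wedge\Sigma=\sigma$. Hence $\sigma\leq\sigma^+$, and $\sigma\mapsto\sigma^+$ is strictly increasing. As $\Sigma^+$ has rank $N+1$, it follows that $\rk\sigma^+\leq|\sigma|+1$. This proves (1).

(2) Assume that $\emptyset\in\U$, so that every subset belongs to $\U$. By (1), the elements $\sigma$ and $\sigma^+$ form a Boolean subposet $B\subseteq Q$ of rank $N+1$, with the same rank function as $Q$. Since $Q$ is not Boolean, Lemma \ref{atoms} provides an atom $x\notin B$. The order complex of $Q-\{\0,\un,x\}$ has dimension $N-1$, and it contains the order complex of $B-\{\0,\un\}$, which is a sphere of the same dimension. Its top homology is therefore a non-zero free group, so $Q-\{\0,\un,x\}$ is not cohomologically trivial. But $Q-\{\0\}$ is proper by Theorem \ref{recall}(3), and $x$ is one of its closed points. This contradicts Theorem \ref{recall}(2), applied with $p=\un$.

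(3) By (1), the interval has rank $3$, and $(\sigma\cup\{c\})^+$ and $(\sigma\cup\{c'\})^+$ are two of its coatoms. Their meet is $\sigma^+=\sigma$, whereas two distinct coatoms of a triangle meet in an atom.
\end{proof}

\begin{cor}\label{triangles} A dualizable lattice all of whose polygons are triangles is Boolean.
\end{cor}

\begin{proof} Otherwise, let $Q$ be a minimal non-Boolean interval and $\Sigma$ any of its coatoms. By Proposition \ref{facet}(2), there is a maximal subset $\sigma\notin\U$. It has at most $N-2$ elements, so Proposition \ref{facet}(3) applies to it and gives a contradiction.
\end{proof}

\begin{defn} A flag $\sigma_0<\dots<\sigma_N$ of $[\0,\Sigma]$ amounts to an ordering $c_1,\dots,c_N$ of $\Sigma$, with $\sigma_j=\{c_1,\dots,c_j\}$. We say that the flag \emph{forks at $j$}, where $0\leq j\leq N-2$, if
\[ \sigma_j\notin\U,\qquad \sigma_j\cup\{c_{j+1}\}\in\U,\qquad \sigma_j\cup\{c_{j+2}\}\in\U.\]
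In this case the polygon $[\sigma_j,\sigma_{j+2}^+]$ is not a triangle.
\end{defn}

\begin{lem}\label{forks} Assume in addition that $Q$ is $(s,t)$-split, with $s\leq t$ and $t\geq 2$. Then a flag of $[\0,\Sigma]$ can only fork at $s-2$, $s-1$ or $s$, and a uniformly random flag forks with probability at least $1/4$.
\end{lem}

\begin{proof} Here $N=s+t$. The first assertion follows from Remark \ref{position}. For $\sigma\notin\U$, let $e(\sigma)$ be the number of $c\in\Sigma-\sigma$ such that $\sigma\cup\{c\}\in\U$; we call these elements \emph{exits}. If $e(\sigma)\geq 2$, some flag forks at $|\sigma|$. Hence $e(\sigma)\leq 1$ when $|\sigma|<s-2$. Applying the same observation to a maximal $\sigma\notin\U$, we see that all subsets with more than $s$ elements belong to $\U$.

For $0\leq j\leq s$, let $\gamma_j$ be the minimum, over the subsets $\sigma\notin\U$ with $j$ elements, of the probability that the flag forks, given that $\sigma_j=\sigma$. We put $\gamma_j=1$ if there is no such subset. By Proposition \ref{facet}(2), we must prove that $\gamma_0\geq 1/4$.

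We have $\gamma_s=1$. If $j<s$, $R=N-j$ and $e=e(\sigma)$, the conditional probability above is at least
\begin{equation}\label{step}
\frac{e(e-1)}{R(R-1)}+\Bigl(1-\frac eR\Bigr)\gamma_{j+1}.
\end{equation}
Indeed, the first term is the probability of forking at $j$, and $1-e/R$ is the probability of the disjoint event $\sigma_{j+1}\notin\U$.

For $2\leq l\leq R$, let $y$ be the number of exits in a uniformly random subset of $\Sigma-\sigma$ with $l$ elements. Since $y$ is an integer,
\[ \frac{e(e-1)}{R(R-1)}+\Bigl(1-\frac eR\Bigr)\frac2{l-1}-\frac2l=\frac{\EE[(y-1)(y-2)]}{l(l-1)}\geq 0.\]
If $s\geq 1$, we take $j=s-1$ and $l=3\leq t+1=R$, and we obtain $\gamma_{s-1}\geq 2/3$. This settles the cases $s\leq 1$. If $s\geq 2$, we next take $j=s-2$ and $l=4\leq t+2=R$, and we obtain $\gamma_{s-2}\geq 1/2$. Finally, for $j<s-2$ we have $e\leq 1$, so \eqref{step} gives
\[ \gamma_0\geq\gamma_{s-2}\prod_{j=0}^{s-3}\frac{N-j-1}{N-j}\geq\frac12\cdot\frac{t+2}{s+t}\geq\frac14.\qedhere\]
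\end{proof}

The linear growth of the defects follows from this lemma.

\begin{prop}\label{linear} Let $L$ be $(n,n)$-split, with $n\geq 2$. With the notations of Definition \ref{averages}, one has
\[ \nu_{s,t}\leq 16\,(s+t-1)\,\Theta\]
for all $0\leq s,t\leq n$ with $s+t\geq 1$.
\end{prop}

\begin{proof} We use induction on $s+t$. We already know the cases $s+t\leq 2$, so let $s+t\geq 3$. Replacing $L$ by $L^\op$ exchanges $s$ and $t$ and preserves $\Theta$. Thus we may assume that $s\leq t$, and then $t\geq 2$.

Let $\mathcal E$ be the set of flags of $L$ such that $I_{s,t-1}$ is Boolean and $I_{s,t}$ is not. Its probability is $\nu_{s,t}-\nu_{s,t-1}$. For a flag in $\mathcal E$, we take $Q=I_{s,t}$ and $\Sigma=x_{n+t}$. The part of the flag that lies in $I_{s,t-1}$ is a flag $\sigma_0<\dots<\sigma_N$ of this Boolean interval, with $N=s+t$. Let $\mathcal E_j\subseteq\mathcal E$ be the set of flags for which this part forks at $j$ (it is empty if $j<0$). Once $Q$ and $\Sigma$ are fixed, the flag $\sigma_0<\dots<\sigma_N$ is uniformly distributed. Hence Lemma \ref{forks} gives
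\[ \frac14\,(\nu_{s,t}-\nu_{s,t-1})\leq\Pr(\mathcal E_{s-2})+\Pr(\mathcal E_{s-1})+\Pr(\mathcal E_s).\]

Given a flag in $\mathcal E_j$, we replace its part in $Q$ by
\[ \sigma_0<\dots<\sigma_{j+2}<\sigma_{j+2}^+<\sigma_{j+3}^+<\dots<\sigma_N^+.\]
This is a flag of $Q$ by Proposition \ref{facet}(1). For fixed $j$, the resulting map from $\mathcal E_j$ to the flags of $L$ is injective. Indeed, for $i=j+2,\dots,N-1$, one recovers $\sigma_{i+1}$ as the interior point of the rank $2$ interval $[\sigma_i,\sigma_{i+1}^+]$ different from $\sigma_i^+$.

For $j=s-2$, $s-1$ and $s$, the non-triangular polygon $[\sigma_j,\sigma_{j+2}^+]$ is, respectively, the interval $I_{2,0}$, $I_{1,1}$ and $I_{0,2}$ of the new flag. Consequently,
\[ \nu_{s,t}-\nu_{s,t-1}\leq 4\,(\nu_{2,0}+\nu_{1,1}+\nu_{0,2})\leq 16\,\Theta,\]
and the induction is complete.
\end{proof}

It remains to compare the two estimates.

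\begin{prop}\label{split} Let $n=2\cdot 10^5$. Every $(n,n)$-split lattice $L$ is Boolean.
\end{prop}

\begin{proof} Take $m=200$. A partition of a set with $m$ elements into $m-l$ blocks is the set of connected components of a forest with $l$ edges. Hence $S(m,m-l)\leq\binom m2^l\leq(n/10)^l$. By Proposition \ref{linear}, $\theta_{s,t}\leq\nu_{s,t}\leq 16(m-1)\Theta$ whenever $s+t\leq m$. Thus \eqref{delta} gives
\[ \delta_m\leq 16(m-1)\,\Theta\sum_{j=0}^m\frac{S(m,j)}{n^{m-j}}\leq\frac{160}9\,(m-1)\,\Theta,\qquad\text{so}\qquad \frac{4\delta_m}{\binom m2}\leq\frac{32}{45}\,\Theta.\]
Together with \eqref{delta2} and Proposition \ref{quadratic}, this yields
\[ \frac\Theta4\leq\Bigl(1-\frac1n-\frac{32}{45}\Bigr)\Theta\leq\varepsilon=\frac1{79800}\sum_{i\geq 3}\frac1{5^i\,i!}<\frac1{79800\cdot 700}.\]
Therefore $\Theta<10^{-7}$. Applying Proposition \ref{linear} once more, we get
\[ \nu_{n,n}\leq 32\,n\,\Theta<0.64<1.\]
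Since $I_{n,n}=L$ for every flag, $L$ is Boolean.
\end{proof}

\begin{thm}\label{main} Let $k,r\geq 2\cdot 10^5$, and let $L$ be a $k$-simplicial and $r$-simple dualizable lattice of rank $d+1$. If $d\leq k+r+2$, then $L$ is Boolean.
\end{thm}

\begin{proof} Assume that $L$ is not Boolean, and put $n=2\cdot 10^5$. By Corollary \ref{triangles}, some polygon $[p,q]$ of $L$ is not a triangle. Then $\rk q\geq k+2$ and $\rk p\leq d-r-1$, whence $d\geq k+r\geq 2n$. Thus we may write $d=a+b$, with $n\leq a\leq k+1$ and $n\leq b\leq r+1$. The lattice $L$ is then $(a,b)$-split.

Choose a flag $x_0<\dots<x_{d+1}$ through $p$ and $q$. By Remark \ref{position}, the interval $[x_{a-n},x_{a+1+n}]$ is $(n,n)$-split and contains $[p,q]$. It is therefore not Boolean, which contradicts Proposition \ref{split}.
\end{proof}

Applied to face lattices, this is the theorem stated in the introduction. We record two particular cases.

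\begin{cor} If $2\cdot 10^5\leq i\leq d-2\cdot 10^5$, the simplex is the only $(d-i)$-simplicial $i$-simple $d$-polytope.
\end{cor}

\begin{cor} Let $P$ be a self-dual polytope of dimension $d>4\cdot 10^5$. If its faces of dimension $\lfloor(d-1)/2\rfloor$ are simplices, then $P$ is a simplex.
\end{cor}

\begin{proof} Take $k=r=\lfloor(d-1)/2\rfloor$ in Theorem \ref{main}.
\end{proof}

\section{Examples}\label{examples}

The second moment in Proposition \ref{moments} already gives a restriction in low dimensions.

\begin{prop}\label{polygons} Let $k\geq 2$, and let $P$ be a $k$-simplicial $k$-simple polytope of dimension $2k$. Let $\overline g$ be the average number of vertices of the polygons $[F,G]$, where $F\subset G$ are faces of dimensions $k-2$ and $k+1$. Then
\[ \overline g\leq\frac{3k}{k-1}.\]
\end{prop}

\begin{proof} The face lattice is $(k,k)$-split, with $\theta_{2,0}=\theta_{0,2}=0$. By \eqref{delta2} and Proposition \ref{moments},
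\begin{equation}\label{variance}
\theta_{1,1}=3\delta_2=\frac1k-3\,\EE Z^2\leq\frac1k.
\end{equation}
A polygon $[F,G]$ with $g$ vertices occurs as $I_{1,1}$ with probability proportional to $g$, and its defect is $1-3/g$. Hence $\theta_{1,1}=1-3/\overline g$, and the inequality follows.
\end{proof}

\begin{ejems} (1) Let $L$ be the face lattice of the $24$-cell, for which $k=2$. The polygons of Proposition \ref{polygons} are squares, so $\theta_{1,1}=1/4$. The complex $K(L)$ has $48$ vertices and $288$ maximal faces, and its $h$-vector is $(1,44,198,44,1)$. Thus $\EE Z^2=1/12$, in agreement with \eqref{variance}.

(2) A lower bound on both $k$ and $r$ is necessary in Theorem \ref{main}. The half-cube of dimension $d\geq 4$ is $3$-simplicial and $(d-3)$-simple, and there are infinitely many $4$-simplicial $4$-simple $8$-polytopes \cite{NZ}. Hence the best possible constant lies between $5$ and $2\cdot 10^5$.

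(3) The lattice hypothesis is necessary too. Given $a,b\geq 1$, take Boolean lattices of ranks $a+1$ and $b+1$ and remove their minima and maxima. Place every element of the first poset below every element of the second, and add a new minimum and a new maximum. The resulting poset is graded of rank $a+b+1$ and its open intervals are joins of spheres, so it is dualizable. The intervals $[\0,p]$ with $\rk p\leq a$ and $[q,\un]$ with $\rk q\geq a+1$ are Boolean, but the poset itself is not.
\end{ejems}

\end{document}
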